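\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\intd}{\,\mathrm d}
\newcommand{\SO}{\operatorname{SO}(3)}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}

\title{A short derivation of the conformal limit for skyrmions in ultrathin ferromagnetic films and of the rigidity of degree $\pm1$ harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernand-Mantel, Muratov and Simon determined the profile, radius, angle and energy of a skyrmion in an ultrathin ferromagnetic film in the limit of dominant exchange energy. We give a short, self-contained proof of their theorem. The Dzyaloshinskii-Moriya and stray field terms together define a bounded quadratic form on $\mathring H^{1/2}(\R^2)$, a space that contains the Belavin-Polyakov profiles and embeds into $L^4$. This reduces the analysis to two pointwise inequalities in Fourier space and the completion of a square. We also prove the underlying rigidity estimate for degree $\pm1$ harmonic maps, with the explicit constant $\frac1{13}$, by one chain of inequalities that needs no smallness assumption.
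\end{abstract}

\tableofcontents

\section{Introduction}

Magnetic skyrmions are localized configurations $m:\R^2\to\Sph^2$ of unit degree that locally minimize a micromagnetic energy. The exchange energy alone is minimized, in degree one, by the conformal maps of Belavin and Polyakov \cite{BP}, which come in all sizes. A size is selected only by lower order terms: the anisotropy, the Dzyaloshinskii-Moriya interaction (DMI) \cite{BY} and the stray field.

Melcher \cite{Mel} proved the existence of DMI-stabilized skyrmions, and D\"oring and Melcher \cite{DM} studied the limit of dominant exchange for potentials that are finite on Belavin-Polyakov profiles. The physical anisotropy diverges logarithmically on these profiles. This case, with the stray field included, was settled by Bernand-Mantel, Muratov and Simon. Their central result \cite[Theorem 2.2]{BMS} gives the asymptotic profile, radius, angle and energy of minimizers. Deng, Ignat and Lamy \cite{DIL} adapted the method to easy-plane magnets, and Gustafson and Wang \cite{GW} analyzed co-rotational skyrmions in a local model.

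The proof in \cite{BMS} rests on a rigidity estimate \cite[Theorem 2.4]{BMS}: the Dirichlet excess of a degree one map controls its squared distance to the Belavin-Polyakov profiles. Shorter proofs of this estimate are due to Topping \cite{Top}, who uses the harmonic map flow, and to Hirsch and Zemas \cite{HZ}, who build on Luckhaus and Zemas \cite{LZ}. Hirsch and Zemas center the map, show that it is close to its linear part, and compare the linear part with a rotation. The last step uses Wente's inequality and a compactness theorem. Recently Lamy and Pisante \cite{LP}, working on a related problem in the ball, found an elementary way to compare the linear part with an orthogonal matrix, and noted that it also applies on the sphere. Their argument treats large deficits and the wrong orientation as separate cases. For higher dimensions and higher degrees see \cite{GLZ} and \cite{Rup}.

\subsection{Informal discussion of results}

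We prove \cite[Theorem 2.2]{BMS} in full, together with the rigidity theorem, and we use no result of \cite{BMS} in doing so. We do not revisit the existence of minimizers \cite[Theorem 2.1]{BMS}, which our proofs do not need.

Much of the length of the original argument comes from the fact that Belavin-Polyakov profiles are not square integrable. There, the profiles are truncated with Bessel functions before the lower order terms are compared. Their value at infinity is controlled through a Moser-Trudinger inequality and a preliminary round of energy bounds. The resulting three-parameter energy is then minimized with the Lambert function.

Our starting point is that the profiles do belong to $\mathring H^{1/2}$, and that the DMI and stray field terms are continuous in this norm. Splitting frequencies shows that a low energy map is $\mathring H^{1/2}$-close to an \emph{untruncated} profile, with an error that is a power of the small parameter. This one estimate does three jobs. It evaluates the DMI and stray field terms, in the upper and in the lower bound. Through the embedding into $L^4$, it bounds the out-of-plane component. Combined with $|m|=1$, it also fixes the value of the profile at infinity. The exchange and anisotropy terms are bounded together, one frequency at a time, so no truncation length has to be optimized. What remains is a quadratic polynomial in the radius.

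For the rigidity estimate we follow \cite{HZ} in centering the map, splitting off its linear part $A$, and expanding the degree. We then observe that the remainder in this expansion has a bounded coefficient, and that the inequality of arithmetic and geometric means turns a lower bound for $\det A$ directly into the desired estimate. The rotation comes out with the right orientation, and the argument is the same for every size of the excess.

Several other ideas are borrowed. From \cite{BMS} come the plan of matching upper and lower bounds by way of rigidity, the bound for $m_3+1$ at the start of the proof of Proposition \ref{prop:lower}, the explicit Fourier transforms, and the idea of estimating the anisotropy in Fourier space. Plain cut-off competitors appear in \cite{DM,DIL}, and it is noted in \cite{DIL} that they are accurate enough at this order. The centering argument goes back to Hersch \cite{Her} and is used in the present form in \cite{LZ,Top,HZ}.

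\subsection{Outline of the paper}

Section \ref{sec:main} contains the setting and the two theorems. In Section \ref{sec:fourier} we write the energy in Fourier variables and record the two basic inequalities. Theorem \ref{thm:rigidity} is proved in Section \ref{sec:rigidity} and Theorem \ref{thm:main} in Section \ref{sec:limit}. The appendix evaluates the integrals of the explicit profile. In each section the statements precede the proofs.

\section{Main results}\label{sec:main}

\subsection{The energy and the admissible class}

Let $\mathring H^1(\R^2;\Sph^2)$ consist of the maps $m=(m',m_3)\in H^1_{\rm loc}(\R^2;\Sph^2)$ with $\nabla m\in L^2$, and put
\[
F(m):=\int_{\R^2}|\nabla m|^2\intd x,\qquad
\mathcal N(m):=\frac1{4\pi}\int_{\R^2}m\cdot(\partial_1m\times\partial_2m)\intd x .
\]
The admissible class is
\[
\mathcal A:=\left\{m\in\mathring H^1(\R^2;\Sph^2):\ F(m)<16\pi,\ m+e_3\in L^2,\ \mathcal N(m)=1\right\}.
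\]
For $\sigma>0$ and $\lambda\in[0,1]$ the energy is
\begin{equation}\label{energy}
E_{\sigma,\lambda}(m):=F(m)+\sigma^2\left(\int_{\R^2}\left(|m'|^2-2\lambda\,m'\cdot\nabla m_3\right)\intd x+(1-\lambda)\big(F_{\rm vol}(m')-F_{\rm surf}(m_3)\big)\right),
\end{equation}
where
\begin{align*}
F_{\rm vol}(m')&:=\frac1{4\pi}\int_{\R^2}\int_{\R^2}\frac{\nabla\cdot m'(x)\,\nabla\cdot m'(z)}{|x-z|}\intd x\intd z,\\
F_{\rm surf}(m_3)&:=\frac1{8\pi}\int_{\R^2}\int_{\R^2}\frac{(m_3(x)-m_3(z))^2}{|x-z|^3}\intd x\intd z .
\end{align*}
These two integrals are defined for $m+e_3\in C_c^\infty$ and extended by continuity in $H^1$; see Section \ref{sec:fourier}.

The set $\mathcal B$ of Belavin-Polyakov profiles consists of the maps
\[
S\Phi\big(\rho^{-1}(\cdot-x_0)\big),\quad S\in\SO,\ \rho>0,\ x_0\in\R^2,\qquad\text{where }\ 
\Phi(x):=\left(-\frac{2x}{1+|x|^2},\frac{1-|x|^2}{1+|x|^2}\right).
\]
They satisfy $F=8\pi$ and $\mathcal N=1$. We write $S_\theta$ for the rotation by the angle $\theta$ about $e_3$.

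\subsection{Statement of the results}

Define
\begin{equation}\label{g}
g(\theta):=8\pi\lambda\cos\theta+\frac{\pi^3}8(1-\lambda)(1-3\cos^2\theta),\qquad \bar g:=\max_\theta g(\theta),
\end{equation}
and $\lambda_c:=\frac{3\pi^2}{32+3\pi^2}$. Maximizing in the variable $\cos\theta$ shows that $g$ has exactly one maximum point $\theta_0^+$ in $[0,\pi]$, and that
\begin{align*}
\theta_0^+&=0,& \bar g&=\Big(8+\frac{\pi^2}4\Big)\pi\lambda-\frac{\pi^3}4&&\text{if }\lambda\ge\lambda_c,\\
\theta_0^+&=\arccos\frac{32\lambda}{3\pi^2(1-\lambda)},& \bar g&=\frac{128\lambda^2}{3\pi(1-\lambda)}+\frac{\pi^3}8(1-\lambda)&&\text{if }\lambda<\lambda_c .
\end{align*}
Moreover $\frac{\pi^3}{32}\le g(\frac\pi3)\le\bar g\le8\pi$. For small $\sigma$ we abbreviate
\begin{equation}\label{abbrev}
\ell:=|\log\sigma|,\qquad\Lambda:=\ell+\log\ell,\qquad\rho_*:=\frac{\bar g}{16\pi\Lambda}.
\end{equation}

\begin{thm}\label{thm:main}
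There are universal constants $\sigma_0,C>0$ with the following property. Let $\sigma\in(0,\sigma_0)$ and $\lambda\in[0,1]$, and let $m_\sigma$ minimize $E_{\sigma,\lambda}$ over $\mathcal A$. Then there exist $x_\sigma\in\R^2$, $\rho_\sigma>0$ and $\theta_\sigma\in[-\pi,\pi)$ such that
\begin{gather}
\int_{\R^2}\left|\nabla\left(m_\sigma-S_{\theta_\sigma}\Phi\big(\rho_\sigma^{-1}(\cdot-x_\sigma)\big)\right)\right|^2\intd x\le C\sigma\ell,\label{main_profile}\\
\left|\ell\rho_\sigma-\frac{\bar g}{16\pi}\right|\le\frac C{\sqrt\ell},\qquad\qquad \bar g-g(\theta_\sigma)\le\frac C\ell,\label{main_parameters}\\
\left|E_{\sigma,\lambda}(m_\sigma)-8\pi+\frac{\bar g^2\sigma^2}{32\pi\Lambda}\right|\le\frac{C\sigma^2}{\ell^2}.\label{main_energy}
\end{gather}
In particular, for fixed $\lambda$ and $\sigma\to0$, the left-hand side of \eqref{main_profile} tends to zero, $\ell\rho_\sigma\to\frac{\bar g}{16\pi}$, $|\theta_\sigma|\to\theta_0^+$, and
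\begin{equation}\label{main_limit}
\frac{\ell^2}{\sigma^2\log\ell}\left|E_{\sigma,\lambda}(m_\sigma)-8\pi+\frac{\sigma^2}\ell\left(\frac{\bar g^2}{32\pi}-\frac{\bar g^2}{32\pi}\frac{\log\ell}\ell\right)\right|\to0 .
\end{equation}
\end{thm}

The last sentence is \cite[Theorem 2.2]{BMS}. Finer rates are derived in Remark \ref{rem:rates}. The second theorem is \cite[Theorem 2.4]{BMS} with an explicit constant, which we do not claim to be optimal.

\begin{thm}\label{thm:rigidity}
Let $m\in\mathring H^1(\R^2;\Sph^2)$ with $\mathcal N(m)=1$. Then the following minimum is attained, and
\begin{equation}\label{rigidity}
\min_{\phi\in\mathcal B}\int_{\R^2}|\nabla(m-\phi)|^2\intd x\le13\,\big(F(m)-8\pi\big).
\end{equation}
\end{thm}

The case of degree $-1$ follows on replacing $m$ by $-m$.

\subsection{Notation and standard facts}

The letter $C$ denotes positive universal constants. In particular, they do not depend on $\lambda$. The Fourier transform is $\hat u(k):=\frac1{2\pi}\int_{\R^2}e^{-\ii k\cdot x}u(x)\intd x$. We write $\mathring H^{1/2}$ for the space of tempered distributions $u$ on $\R^2$ with $\hat u\in L^1_{\rm loc}$ and
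\[
[u]^2:=\int_{\R^2}|k|\,|\hat u|^2\intd k<\infty .
\]
By the Cauchy-Schwarz inequality, $[u]^2\le\|u\|_2\|\nabla u\|_2$ for $u\in H^1$. We use the following facts.
\begin{itemize}
\item The Sobolev inequalities $\|u\|_4\le C[u]$ for $u\in\mathring H^{1/2}$ \cite[Theorem 1.38]{BCD} and $\|f\|_2\le C\|\nabla f\|_1$ for $f\in W^{1,1}(\R^2)$.
\item Since $\Phi$ is conformal, $m\mapsto m\circ\Phi^{-1}$ identifies $\mathring H^1(\R^2;\Sph^2)$ with $H^1(\Sph^2;\Sph^2)$ and preserves Dirichlet integrals. Smooth maps are dense in $H^1(\Sph^2;\Sph^2)$ \cite{SU}. The functional $\mathcal N$ is continuous on this space and equals the Brouwer degree on smooth maps \cite{BN}.
\item The three lowest eigenvalues of $-\Delta$ on $\Sph^2$ are $0$, $2$ and $6$. The first two eigenspaces consist of the constant and the linear functions, respectively.
\end{itemize}

\section{The energy in Fourier variables}\label{sec:fourier}

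For $u=(u',u_3)\in\mathring H^{1/2}$ with values in $\R^3$, let
\[
G(u):=\int_{\R^2}\left(2\lambda\operatorname{Re}\big(\overline{\hat u'}\cdot\ii k\,\hat u_3\big)+\frac{1-\lambda}2\Big(|k||\hat u_3|^2-\frac{|k\cdot\hat u'|^2}{|k|}\Big)\right)\intd k .
\]
The integrand is at most $|k||\hat u|^2$ in modulus. As $G$ is a quadratic form, it follows that
\begin{equation}\label{Gcont}
|G(u)|\le[u]^2,\qquad|G(u)-G(v)|\le[u-v]\,[u+v].
\end{equation}
The usual Fourier representations of the two double integrals \cite[Corollary 5.10 and Theorem 7.12]{LL} give
\begin{equation}\label{energyG}
E_{\sigma,\lambda}(m)=F(m)+\sigma^2\left(\|m'\|_2^2-G(m+e_3)\right)
\end{equation}
for $m+e_3\in C_c^\infty$. The right-hand side is continuous in $H^1$, and we take it as the energy on $\mathcal A$. In \cite{BMS} the extension is made by relaxation in $H^1$. By continuity the two definitions agree wherever the relaxed energy is finite, which covers every map that we use.

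To the profile $\phi=S\Phi(\rho^{-1}(\cdot-x_0))$ we associate the decaying map
\begin{equation}\label{V}
V:=\phi+Se_3=SU\big(\rho^{-1}(\cdot-x_0)\big),\qquad U(x):=\Phi(x)+e_3=\frac{2\,(-x,1)}{1+|x|^2}.
\end{equation}
The first lemma is an explicit computation, carried out in Appendix \ref{app}.

\begin{lemma}\label{lem:profile}
The map $V$ belongs to $\mathring H^{1/2}$, with $[V]^2=\pi^3\rho$ and
\begin{equation}\label{Vhat}
\frac{4\rho^2e^{-2\rho|k|}}{|k|^2}\le|\hat V(k)|^2\le\frac{8\rho^2}{|k|^2}.
\end{equation}
If $S=S_\theta$, then $G(V)=\rho\,g(\theta)$.
\end{lemma}

The second lemma describes a square integrable map whose gradient is close to that of $V$.

\begin{lemma}\label{lem:two}
Let $u\in H^1(\R^2;\R^3)$, let $V$ be as in \eqref{V}, and put $D:=\|\nabla(u-V)\|_2$. Then for every $\tau>0$,
\begin{align}
[u-V]^2&\le\tau\left(\tau^{-2}D^2+2\|u\|_2^2+32\pi\rho^2\right),\label{half}\\
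\tau^{-2}D^2+\|u\|_2^2&\ge8\pi\rho^2\left(\log\frac1{\tau\rho}-2\right).\label{log}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:two}]
For \eqref{half}, we bound $|k||\hat u-\hat V|^2$ by $\tau^{-1}|k|^2|\hat u-\hat V|^2$ where $|k|\ge\tau$, and by $2\tau|\hat u|^2+16\rho^2/|k|$ where $|k|<\tau$, and integrate.

For \eqref{log}, we use the inequality $p|a-b|^2+|a|^2\ge\frac p{1+p}|b|^2$ with $p=|k|^2/\tau^2$, $a=\hat u(k)$ and $b=\hat V(k)$. By \eqref{Vhat} and $e^{-2\rho s}\ge1-2\rho s$,
\[
\tau^{-2}D^2+\|u\|_2^2\ge8\pi\rho^2\int_0^\infty\frac{se^{-2\rho s}}{s^2+\tau^2}\intd s
\ge8\pi\rho^2\left(\int_0^{1/\rho}\frac{s\intd s}{s^2+\tau^2}-2\right).
\]
The last integral equals $\frac12\log(1+(\tau\rho)^{-2})\ge\log\frac1{\tau\rho}$.
\end{proof}

\section{Rigidity of degree one harmonic maps}\label{sec:rigidity}

In this section $\fint$ is the average over $y\in\Sph^2$. Derivatives $\partial_1,\partial_2$ on the sphere are taken along an orthonormal tangent frame with $\partial_1y\times\partial_2y=y$. Theorem \ref{thm:rigidity} reduces to the following statement about maps of mean zero.

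\begin{prop}\label{prop:centered}
Let $n:\Sph^2\to\Sph^2$ be smooth, of degree one and with $\fint n=0$. Put $\eps:=\fint|\nabla n|^2-2$. Then there is $R\in\SO$ with $\fint|\nabla(n-Ry)|^2\le13\,\eps$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:centered}]
Write $n=L+v$, where
\[
L(y)=Ay:=3\fint n(z)\,(z\cdot y)\intd z
\]
is the projection of $n$ onto the linear maps. Note that $|L|\le3\fint|z_3|\intd z=\frac32$. The remainder $v$ is orthogonal to constant and linear maps. Since $|n|=1$,
\begin{equation}\label{gap}
\eps=\fint\left(|\nabla n|^2-2|n|^2\right)=\fint\left(|\nabla v|^2-2|v|^2\right)\ge\frac23\fint|\nabla v|^2 .
\end{equation}

For smooth $a,b:\Sph^2\to\R^3$, Stokes' theorem for the one-form $(a\times b)\cdot\mathrm da$ gives
\[
\fint a\cdot(\partial_1a\times\partial_2b+\partial_1b\times\partial_2a)=2\fint b\cdot(\partial_1a\times\partial_2a).
\]
Using this for $(a,b)=(L,v)$ and $(a,b)=(v,L)$, we expand the degree as
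\[
1=\fint n\cdot(\partial_1n\times\partial_2n)=\det A+3\fint v\cdot(\partial_1L\times\partial_2L)+\fint(n+2L)\cdot(\partial_1v\times\partial_2v).
\]
The middle term vanishes because $\partial_1L\times\partial_2L=(\operatorname{cof}A)y$ is linear. In the last term $|n+2L|\le4$ and $|\partial_1v\times\partial_2v|\le\frac12|\nabla v|^2$. Hence \eqref{gap} gives $\det A\ge1-3\eps$.

Now write $A=P\operatorname{diag}(a_1,a_2,a_3)\,Q$ with $P,Q\in\SO$ and $a_1\ge a_2\ge|a_3|$, and let $R:=PQ$. Then
\[
t:=\fint n\cdot Ry=\frac{a_1+a_2+a_3}3\in[0,1].
\]
We have $a_1a_2a_3\le t^3$, by the inequality of arithmetic and geometric means if $a_3\ge0$ and trivially otherwise. Thus $t\ge t^3\ge\det A\ge1-3\eps$. Since $-\Delta(Ry)=2Ry$,
\[
\fint|\nabla(n-Ry)|^2=(2+\eps)+2-4t=\eps+4(1-t)\le13\,\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
\textit{Step 1: The estimate.} With an infimum in place of the minimum, both sides of \eqref{rigidity} are continuous in $\mathring H^1$. We may therefore assume that $m\circ\Phi^{-1}$ is smooth on $\Sph^2$. For $x_0\in\R^2$ and $\rho\ge0$ let
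\[
b(x_0,\rho):=\fint m\big(x_0+\rho\,\Phi^{-1}(y)\big)\intd y .
\]
This function is continuous and $b(x_0,0)=m(x_0)$. Also $b\to m(\infty)$ as $|x_0|+\rho\to\infty$, since then $|x_0+\rho\Phi^{-1}|\to\infty$ in measure. So $b$ extends $m$ continuously from the sphere $\R^2\cup\{\infty\}$ to the one-point compactification of the closed half-space, which is a closed ball. As $m$ has nonzero degree, $b$ vanishes at some point $(x_0,\rho)$, necessarily with $\rho>0$. We apply Proposition \ref{prop:centered} to $n:=m(x_0+\rho\Phi^{-1})$. By conformal invariance, $\phi:=R\Phi(\rho^{-1}(\cdot-x_0))$ satisfies $\|\nabla(m-\phi)\|_2^2\le13(F(m)-8\pi)$.

\textit{Step 2: Attainment.} For $\phi=S\Phi(\rho^{-1}(\cdot-x_0))$ we have
\[
\|\nabla(m-\phi)\|_2^2=F(m)+8\pi-2h(S,x_0,\rho),\qquad h:=\int_{\R^2}\nabla m:\nabla\phi\intd x .
\]
The function $h$ is continuous. It tends to zero as $|x_0|+|\log\rho|\to\infty$, because then $\nabla\phi\rightharpoonup0$ in $L^2$. Its average over $S\in\SO$ is zero, so it either vanishes identically or is positive somewhere. In both cases it has a maximum.
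\end{proof}

\section{The conformal limit}\label{sec:limit}

Throughout this section $\sigma$ is smaller than a universal constant. Theorem \ref{thm:main} follows by comparing two bounds.

\begin{prop}\label{prop:upper}
There is $m\in\mathcal A$ with $m+e_3\in C_c^\infty$ and
\begin{equation}\label{upper}
\frac{E_{\sigma,\lambda}(m)-8\pi}{\sigma^2}\le-\frac{\bar g^2}{32\pi\Lambda}+\frac C{\ell^2}<0 .
\end{equation}
\end{prop}

\begin{prop}\label{prop:lower}
Let $m\in\mathcal A$ satisfy $E_{\sigma,\lambda}(m)\le8\pi$. Then there are $x_0\in\R^2$, $\rho\in(0,C]$ and $\theta\in[-\pi,\pi)$ such that
\begin{gather}
\left\|\nabla\left(m-S_\theta\Phi\big(\rho^{-1}(\cdot-x_0)\big)\right)\right\|_2^2\le\frac{C\sigma}\rho,\label{close}\\
\frac{E_{\sigma,\lambda}(m)-8\pi}{\sigma^2}\ge8\pi\rho^2\left(\log\frac1{\sigma\rho}-C\right)-\rho\,g(\theta)-C\sqrt\sigma .\label{lower}
\end{gather}
\end{prop}

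\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $\rho:=\rho_*$, $\theta:=\theta_0^+$ and $V:=S_\theta U(\cdot/\rho)$. Note that $|\log\frac1{\sigma\rho}-\Lambda|\le C$. Fix $\chi\in C_c^\infty(B_1;[0,1])$ with $\chi=1$ on $B_{1/2}$. We let the radius of the profile decrease to zero at distance $1/\sigma$ from the origin:
\[
a(x):=\rho\,\chi(\sigma x),\qquad u:=S_\theta\,\frac{2a\,(-x,a)}{a^2+|x|^2},\qquad m:=u-e_3 .
\]
Then $u\in C_c^\infty$, and $|m|=1$ because $|u|^2=2u_3$. On $B_{1/(2\sigma)}$ we have $u=V$. Outside this ball, $a\le\rho$ and $|\nabla a|\le C\rho/|x|$ give $|\nabla u|+|\nabla V|\le C\rho/|x|^2$. Consequently,
\[
|F(m)-8\pi|+|\mathcal N(m)-1|+\|\nabla(u-V)\|_2^2\le C\sigma^2\rho^2 .
\]
Since $\mathcal N(m)$ is an integer, $m\in\mathcal A$. Next,
\[
\|m'\|_2^2\le\|u\|_2^2\le\int_{B_{1/\sigma}}\frac{4\rho^2}{\rho^2+|x|^2}\intd x=4\pi\rho^2\log\Big(1+\frac1{\sigma^2\rho^2}\Big)\le8\pi\rho^2(\Lambda+C)\le C .
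\]
Thus \eqref{half} with $\tau=\sigma$ gives $[u-V]^2\le C\sigma$. By \eqref{Gcont} and Lemma \ref{lem:profile}, $G(u)\ge\rho\bar g-C\sqrt\sigma$. Inserting these bounds into \eqref{energyG}, we obtain
\[
\frac{E_{\sigma,\lambda}(m)-8\pi}{\sigma^2}\le8\pi\Lambda\rho^2-\rho\bar g+C\rho^2+C\sqrt\sigma\le-\frac{\bar g^2}{32\pi\Lambda}+\frac C{\ell^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $u:=m+e_3$, so that $|u|^2=2u_3$. Let $\delta:=F(m)-8\pi$, which is nonnegative by Theorem \ref{thm:rigidity}.

\textit{Step 1: A priori bounds.} Since $\partial_im\perp m$, we have $|\nabla u_3|\le|e_3-m_3m|\,|\nabla m|=|m'|\,|\nabla m|$. Hence $u_3\in W^{1,1}$ and $\|u_3\|_2\le C\|\nabla u_3\|_1\le C\|m'\|_2$, where we used $F(m)<16\pi$. So $\|u\|_2\le C\|m'\|_2$. By $E_{\sigma,\lambda}(m)\le8\pi$ and \eqref{Gcont},
\[
\sigma^{-2}\delta+\|m'\|_2^2\le G(u)\le\|u\|_2\|\nabla u\|_2\le C\|m'\|_2 .
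\]
It follows that $\|u\|_2\le C$ and $\delta\le C\sigma^2$.

\textit{Step 2: Closeness in $\mathring H^{1/2}$.} Theorem \ref{thm:rigidity} provides $V=SU(\rho^{-1}(\cdot-x_0))$ such that $w:=u-V$ satisfies
\[
D^2:=\|\nabla w\|_2^2\le13\,\delta\le C\sigma^2 .
\]
Taking $\tau=e^{-3}/\rho$ in \eqref{log} gives $8\pi\rho^2\le e^6D^2\rho^2+\|u\|_2^2$, so $\rho\le C$. Taking $\tau=\sigma$ in \eqref{half} then gives
\begin{equation}\label{wsmall}
[w]^2\le C\sigma .
\end{equation}

\textit{Step 3: The value at infinity.} The constraints $|u|^2=2u\cdot e_3$ and $|V|^2=2V\cdot Se_3$ imply $2V\cdot(e_3-Se_3)=|u|^2-|V|^2-2w_3$. Since $|u|,|V|\le2$, this yields the pointwise bound
\begin{equation}\label{pin}
|V\cdot(e_3-Se_3)|\le3|w| .
\end{equation}
The components of $U$ are linearly independent in $L^4$, so by scaling $\rho|\xi|^2\le C\|V\cdot\xi\|_4^2$ for all $\xi\in\R^3$. Together with \eqref{pin}, the Sobolev inequality and \eqref{wsmall}, this gives
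\[
\rho\,|Se_3-e_3|^2\le C\|w\|_4^2\le C\sigma .
\]
Composing $S$ with the shortest rotation that takes $Se_3$ to $e_3$ produces a rotation $S_\theta$, and $S-S_\theta$ has operator norm $|Se_3-e_3|$. Hence $V_\theta:=S_\theta U(\rho^{-1}(\cdot-x_0))$ satisfies
\[
\|\nabla(V-V_\theta)\|_2^2\le8\pi|Se_3-e_3|^2\le\frac{C\sigma}\rho,\qquad[V-V_\theta]^2\le\pi^3\rho\,|Se_3-e_3|^2\le C\sigma .
\]
The first bound and $D^2\le C\sigma^2$ prove \eqref{close}. The second and \eqref{wsmall} give $[u-V_\theta]^2\le C\sigma$.

\textit{Step 4: The energy.} We write \eqref{energyG} as
\begin{equation}\label{split}
\frac{E_{\sigma,\lambda}(m)-8\pi}{\sigma^2}=\left(\sigma^{-2}\delta+\|u\|_2^2\right)-\|u_3\|_2^2-G(u).
\end{equation}
Since $D^2\le16\,\delta$, inequality \eqref{log} with $\tau=4\sigma$ bounds the bracket from below by $8\pi\rho^2(\log\frac1{\sigma\rho}-4)$. For the other two terms, Step 3, Lemma \ref{lem:profile} and \eqref{Gcont} give
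\begin{equation}\label{others}
\|u_3\|_2^2=\tfrac14\|u\|_4^4\le C[u]^4\le C(\rho^2+\sigma^2),\qquad|G(u)-\rho\,g(\theta)|\le C\sqrt\sigma .
\end{equation}
This proves \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The minimizer $m_\sigma$ satisfies \eqref{upper}, so Proposition \ref{prop:lower} applies. Let $x_\sigma$, $\rho=\rho_\sigma$ and $\theta=\theta_\sigma$ be the parameters it provides. As $\rho\le C$, the bound \eqref{lower} implies $0\ge4\pi\ell\rho^2-\bar g\rho-C\sqrt\sigma$, and hence $\rho\le C/\ell$. Therefore $\log\frac1{\sigma\rho}\ge\Lambda-C$, and \eqref{lower} becomes
\begin{align*}
\frac{E_{\sigma,\lambda}(m_\sigma)-8\pi}{\sigma^2}&\ge8\pi\Lambda\rho^2-\rho\,g(\theta)-\frac C{\ell^2}\\
&=-\frac{\bar g^2}{32\pi\Lambda}+8\pi\Lambda(\rho-\rho_*)^2+\rho\,\big(\bar g-g(\theta)\big)-\frac C{\ell^2}.
\end{align*}
The two middle terms are nonnegative. Comparison with \eqref{upper} gives \eqref{main_energy} and
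\[
8\pi\Lambda(\rho-\rho_*)^2+\rho\,\big(\bar g-g(\theta)\big)\le\frac C{\ell^2}.
\]
Thus $|\rho-\rho_*|\le C\ell^{-3/2}$, and in particular $\rho\ge1/(C\ell)$. Now \eqref{main_parameters} follows, and \eqref{close} gives \eqref{main_profile}.

Finally, $g$ is even and continuous with a unique maximum point in $[0,\pi]$, so $g(\theta_\sigma)\to\bar g$ forces $|\theta_\sigma|\to\theta_0^+$. The limit \eqref{main_limit} follows from \eqref{main_energy} and $\Lambda^{-1}=\ell^{-1}-\ell^{-2}\log\ell+O(\ell^{-3}\log^2\ell)$.
\end{proof}

\begin{remark}\label{rem:rates}
Although the theorem does not require it, the same inequalities give finer rates; compare \cite[Remark 2.3]{BMS}. In the notation of the last two proofs, with $m=m_\sigma$,
\begin{equation}\label{rates}
\frac{\sigma^2}{C\ell^2}\le\delta\le\frac{C\sigma^2}{\ell^2},\qquad\|\nabla(u-V_\theta)\|_2^2\le C\sigma^2,\qquad|\rho-\rho_*|\le\frac C{\ell^2}.
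\end{equation}

For the first claim, \eqref{upper}, \eqref{split} and \eqref{others} give $\sigma^{-2}\delta+\|u\|_2^2\le8\pi\rho^2(\Lambda+C)$. We subtract this from \eqref{log} with $\tau=4\sigma/\sqrt N$ and obtain
\[
(N-1)\,\sigma^{-2}\delta\ge4\pi\rho^2(\log N-C)\qquad\text{for all }N>0 .
\]
It remains to take $N=\frac12$ and $N$ a large constant.

For the second claim, split $w=w_1+w_2+w_3$ into the frequencies below $\sigma$, between $\sigma$ and $1/\rho$, and above $1/\rho$ (the indices here do not denote components). The Cauchy-Schwarz inequality, \eqref{Vhat} and Plancherel's identity give
\[
\|w_1\|_\infty\le C\sigma(\|u\|_2+\rho),\qquad\|w_2\|_\infty^2\le C\ell D^2,\qquad\|w_3\|_2\le\rho D .
\]
Averaging the square of \eqref{pin} over $B_\rho(x_0)$ thus yields $|Se_3-e_3|^2\le C\sigma^2$, and we conclude as in Step 3.

For the third claim we use stationarity under dilations, as in \cite{GW,DIL}. It gives $G(u)=2\|m'\|_2^2$, and so $G(u)=2\sigma^{-2}(\delta+8\pi-E_{\sigma,\lambda}(m))=\rho_*\bar g+O(\ell^{-2})$. On the other hand, $G(u)=\rho\bar g+O(\ell^{-2})$ by \eqref{others} and \eqref{main_parameters}.

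In particular, $\ell\rho_\sigma=\frac{\bar g}{16\pi}\big(1-\frac{\log\ell}\ell\big)+O(\ell^{-1})$. The rate $C/\ell$ stated for $\ell\rho_\sigma$ in Remark 2.3 of the preprint version of \cite{BMS} should therefore carry a factor $\log\ell$.
\end{remark}

\appendix

\section{Integrals of the Belavin-Polyakov profile}\label{app}

We use two tabulated integrals of Bessel functions \cite[6.521.2 and 6.576.4]{GR}. For $\mu,\nu\in\{0,1\}$ and $r>0$,
\begin{equation}\label{tables}
\int_0^\infty K_\nu(s)J_\nu(rs)\,s\intd s=\frac{r^\nu}{1+r^2},\qquad
\int_0^\infty s^2K_\mu K_\nu\intd s=\frac12\prod_{\pm,\pm}\Gamma\Big(\frac{3\pm\mu\pm\nu}2\Big).
\end{equation}
The second integral equals $\frac{\pi^2}{32}$, $\frac12$ and $\frac{3\pi^2}{32}$ for $(\mu,\nu)=(0,0)$, $(0,1)$ and $(1,1)$, respectively.

\begin{proof}[Proof of Lemma \ref{lem:profile}]
From $K_\nu(s)=\int_0^\infty e^{-s\cosh t}\cosh(\nu t)\intd t$ we get
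\[
0\le K_0(s)\le K_1(s)=\int_0^\infty e^{-s\sqrt{1+z^2}}\intd z\in\left[\frac{e^{-s}}s,\frac1s\right].
\]
By Fourier inversion in polar coordinates, the first formula in \eqref{tables} says that
\[
\hat U(k)=2\left(\ii K_1(|k|)\frac k{|k|},\ K_0(|k|)\right).
\]
Since $\hat V(k)=\rho^2e^{-\ii k\cdot x_0}S\hat U(\rho k)$, the bounds \eqref{Vhat} follow. Furthermore,
\[
[V]^2=8\pi\rho\int_0^\infty s^2(K_0^2+K_1^2)\intd s=\pi^3\rho,
\]
and for $S=S_\theta$,
\[
G(V)=2\pi\rho\int_0^\infty s^2\Big(8\lambda K_0K_1\cos\theta+2(1-\lambda)\big(K_0^2-K_1^2\cos^2\theta\big)\Big)\intd s=\rho\,g(\theta).\qedhere
\]
\end{proof}

\end{document}
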